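# The exact modulus of pathwise stability of likelihood estimators for diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum likelihood estimator (MLE) of the drift of a diffusion was shown by Diehl, Friz and Mai to be continuous in rough path metric. We prove that, on a set of full measure and with a path-dependent constant, it is stable in the uniform norm, jointly in path and volatility, with modulus $\varepsilon^{1/2}(\log\log 1/\varepsilon)^{1/4}$. No Lévy area is needed, and the coefficients need only be Lipschitz. An explicit estimator recovers the MLE at the same rate from an arbitrary $\varepsilon$-perturbation of the path. For $C^2$ coefficients we prove a dichotomy: either the MLE has a locally Lipschitz version, or this modulus is exact, iterated logarithm included, and no other procedure does better.

## 1. Introduction

Consider the $d$-dimensional diffusion
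$$dX_t=h(X_t)A\,dt+\Sigma(X_t)\,dW_t,\qquad X_0=x_0,\tag{1.1}$$
with unknown parameter $A$ in a finite-dimensional Euclidean space $\mathbb V$. We assume that $h:\mathbb R^d\to L(\mathbb V,\mathbb R^d)$ and $\Sigma$ are Lipschitz, and that $C=\Sigma\Sigma^\top$ is bounded and uniformly elliptic. For fixed $\Sigma$ the laws $\mathbb P^{A,\Sigma}$ of the solution on $[0,T]$ are equivalent. With $f^\Sigma=h^\top C^{-1}$, the MLE is
$$\hat A_T=I_T^{-1}S_T,\qquad S_T=\int_0^Tf^\Sigma(X_t)\,dX_t,\qquad I_T=\int_0^T(f^\Sigma h)(X_t)\,dt,\tag{1.2}$$
provided $I_T$ is invertible.

The main theorem of Diehl, Friz and Mai [7] represents $\hat A_T$ as a continuous function of the rough path lift of $X$ and of $\Sigma\in C_b^2$. To apply it, one must know that the Lévy areas of two observations are close, and not only their paths. The reason is visible in the simplest planar model.

**Example 1** (Rotation). Let $d=2$, $\Sigma=\mathrm{Id}$, $\mathbb V=\mathbb R$ and $h(z)=(-z_2,z_1)^\top$. Then
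$$\hat A_T=\frac{\int_0^T (X^1\,dX^2-X^2\,dX^1)}{\int_0^T|X|^2\,dt}.$$
Inserting $\varepsilon^{-2}$ loops of radius $\varepsilon$ moves the path by $O(\varepsilon)$ and the numerator by an amount of order one.

So no version of the MLE is continuous on path space; compare [12]. However, the modified path is far from being a typical sample, and the example leaves three questions open.

**(Q1)** Two sample paths are uniformly $\varepsilon$-close, and nothing is known about their areas. How far apart can the estimates be?

**(Q2)** Only an arbitrary $\varepsilon$-perturbation of the sample path is observed. How accurately can the MLE of the true path be recovered?

**(Q3)** Can the volatility also be perturbed in the uniform norm, and with less smoothness than $C^2$?

Put
$$\ell(\varepsilon)=\log\log(e^e+1/\varepsilon),\qquad \omega(\varepsilon)=\varepsilon^{1/2}\ell(\varepsilon)^{1/4},\qquad\omega(0)=0.$$
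The function $\omega$ is increasing. Theorem 5 in Section 4 answers (Q1) and (Q2) with the bound $\omega(\varepsilon)$, and (Q3) in the affirmative. Theorem 6 shows that $\omega$ is exact unless the one-forms in $S_T$ are closed. Sections 2 and 3 prepare the upper bounds, which are proved in Section 5. Section 6 treats misspecified noise and shows that stability is compatible with asymptotic efficiency. The lower bound, which is the harder part, is proved in Section 7.

The rough path approach of [7] has been extended to ensemble Kalman methods in [6, 16]. For specific multiscale models, subsampling [14, 16] and filtering [1] are known to remove the asymptotic bias. Our estimator in (Q2) is a subsampled one, and defining stochastic integrals pathwise through Riemann sums goes back to [4, 8]. The balance $N^{-1/2}+\varepsilon N^{1/2}$ for an $N$-point sum appears in Kałuża, Morkisz and Przybyłowicz [11], for a scalar Wiener process perturbed by $\varepsilon p(t,W_t)$; they leave sharp lower bounds for their rougher noise classes open. For smooth perturbations of that form, a lower bound linear in $\varepsilon$ is proved in [13]. Two-point inequalities with a point-dependent constant are those of Hajłasz [10]. On Wiener space they are known for Malliavin–Sobolev functionals [2, 18], but in the Cameron–Martin distance, which is infinite between two independent samples. We know of no earlier determination of the modulus in the uniform norm, even for Lévy's area.

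## 2. A first step: Riemann sum estimators

By rescaling time we take $T=1$, except in Section 6.2. Let $\Omega=C([0,1],\mathbb R^d)$, and let $\|\cdot\|$ denote the uniform norm, for paths and for coefficients. Fix $c\ge1$ and, for $\gamma\in(0,1]$, set
$$\Xi=\{\Sigma:\ \operatorname{Lip}(\Sigma)\le c,\ \ c^{-1}\mathrm{Id}\le\Sigma\Sigma^\top\le c\,\mathrm{Id}\},\qquad \Xi_\gamma=\{\Sigma\in\Xi\cap C^1:\ [D\Sigma]_\gamma\le c\},$$
where $[\cdot]_\gamma$ is the Hölder seminorm.

Let $\mu(x)$ be the least eigenvalue of $\int_0^1h^\top h(x_t)\,dt$, and let $R_h=\{\mu>0\}$. This is the set $R_h$ of [7]. The matrix $I^\Sigma(x)=\int_0^1(f^\Sigma h)(x_t)\,dt$ satisfies $I^\Sigma(x)\ge c^{-1}\mu(x)\mathrm{Id}$.

Let $\mathcal D_n$ be the family of dyadic intervals of length $2^{-n}$. For $J=[s,t]$ write $x_J=x_s$ and $\Delta_Jx=x_t-x_s$, and let $J^-,J^+$ be the left and right halves of $J$. Define
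$$S_n^\Sigma(x)=\sum_{J\in\mathcal D_n}f^\Sigma(x_J)\Delta_Jx,\qquad I_n^\Sigma(x)=2^{-n}\sum_{J\in\mathcal D_n}(f^\Sigma h)(x_J),\qquad \hat A_n^\Sigma=(I_n^\Sigma)^{-1}S_n^\Sigma,$$
with $\hat A_n^\Sigma=0$ when $I_n^\Sigma$ is singular. If $x\in R_h$ and $S^\Sigma(x)=\lim_nS_n^\Sigma(x)$ exists, put $\hat A^\Sigma(x)=I^\Sigma(x)^{-1}S^\Sigma(x)$. Finally, let
$$q(x)=\sup_n\Big(\sum_{J\in\mathcal D_n}|\Delta_Jx|^2\Big)^{1/2},\qquad G(x)=\|x\|+q(x)+1/\mu(x).$$

The next estimate is deterministic and asks nothing of the perturbed path.

**Proposition 2.** *Let $r_n\ge2^{-n/2}$ satisfy $\sum_{m\ge n}r_m\lesssim r_n$. Let $R\ge1$, $\Sigma\in\Xi$ and $x\in\Omega$, and suppose that*
$$G(x)\le R,\qquad |S_{n+1}^\Sigma(x)-S_n^\Sigma(x)|\le Rr_n\quad\text{for all }n\ge0.\tag{2.1}$$
*Then $\hat A^\Sigma(x)$ is defined and $|\hat A^\Sigma(x)|\lesssim1$. Moreover, there is $\eta_0\in(0,1]$ such that*
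$$|\hat A_n^{\Sigma'}(y)-\hat A^\Sigma(x)|\lesssim r_n+\varepsilon2^{n/2}+\varepsilon^22^n\tag{2.2}$$
*whenever $y\in\Omega$, $\Sigma'\in\Xi$, $\|x-y\|+\|\Sigma-\Sigma'\|\le\varepsilon$ and $\varepsilon+2^{-n/2}\le\eta_0$. The implicit constants and $\eta_0$ depend only on $R,h,c$ and $(r_n)$.*

*Proof.* On the ball of radius $R+1$, the maps $f^\Sigma$ and $f^\Sigma h$ are bounded and Lipschitz, uniformly in $\Sigma\in\Xi$. They are also Lipschitz functions of $\Sigma$ for the uniform norm. By (2.1), $S^\Sigma(x)$ exists, $|S^\Sigma(x)|\lesssim1$ and $|S^\Sigma(x)-S_n^\Sigma(x)|\lesssim r_n$. Since $|I^\Sigma(x)^{-1}|\le cR$, the first assertion follows.

Write $f=f^\Sigma$, $f'=f^{\Sigma'}$ and $e=y-x$. Then
$$S_n^{\Sigma'}(y)-S_n^\Sigma(x)=\sum_J\big(f'(y_J)-f(x_J)\big)\Delta_Jx+\sum_Jf'(y_J)\Delta_Je.\tag{2.3}$$
By Cauchy–Schwarz, $\sum_J|\Delta_Jx|\le R2^{n/2}$, so the first sum is $O(\varepsilon2^{n/2})$. Summation by parts bounds the second by a multiple of
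$$\varepsilon\Big(1+\sum_J|\Delta_Jy|\Big)\le\varepsilon\big(1+R2^{n/2}+2\varepsilon2^n\big).$$

Next,
$$|I_{m+1}^\Sigma(x)-I_m^\Sigma(x)|\lesssim2^{-m}\sum_{J\in\mathcal D_m}|\Delta_{J^-}x|\lesssim2^{-m/2}.$$
Hence $|I_n^{\Sigma'}(y)-I^\Sigma(x)|\lesssim\varepsilon+2^{-n/2}$. For $\eta_0$ small, $I_n^{\Sigma'}(y)$ therefore has an inverse of norm at most $2cR$. Now (2.2) follows from
$$\hat A_n^{\Sigma'}(y)-\hat A^\Sigma(x)=I_n^{\Sigma'}(y)^{-1}\Big[S_n^{\Sigma'}(y)-S^\Sigma(x)-\big(I_n^{\Sigma'}(y)-I^\Sigma(x)\big)\hat A^\Sigma(x)\Big].\qquad\square$$

## 3. Dyadic regularity of Itô processes

We now check (2.1) for typical paths. Let $\mathcal P$ be the set of laws of processes $X=X_0+\int b\,dt+\int\sigma\,dW$, where $b,\sigma$ are progressively measurable and $\sup_t(|b_t|+|\sigma_t|)<\infty$ almost surely. It contains every $\mathbb P^{A,\Sigma}$.

For $J\in\mathcal D_m$ and $n\ge m$, put
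$$\Pi_n(J)=\sum_{J'\in\mathcal D_n,\ J'\subset J}\Delta_{J'^-}x\otimes\Delta_{J'^+}x.$$
For $\Sigma\in\Xi$ and $0<\alpha<1/2$, define the Borel functions
$$\Gamma^\Sigma(x)=\sup_n\frac{|S_{n+1}^\Sigma(x)-S_n^\Sigma(x)|}{2^{-n/2}\sqrt{\log(n+3)}},$$
$$H_\alpha(x)=\sup_n\max_{J\in\mathcal D_n}2^{\alpha n}|\Delta_Jx|+\sup_{m\le n}\max_{J\in\mathcal D_m}2^{\alpha n+m/2}|\Pi_n(J)|.$$

**Lemma 3.** *Under every $\mathbb P\in\mathcal P$, each of $q$, $\Gamma^\Sigma$ and $H_\alpha$ is almost surely finite, and $S_n^\Sigma(X)\to\int_0^1f^\Sigma(X)\,dX$ almost surely.*

*Proof.* By truncation and locality of the Itô integral, we may assume that $b,\sigma$ are bounded and that $f=f^\Sigma$ is bounded and globally Lipschitz.

Let $Y$ be the martingale part of $X$, and let $\lfloor t\rfloor_n$ be the last grid point before $t$. Itô's formula gives
$$\sum_{J\in\mathcal D_n}|\Delta_JY|^2=\int_0^1|\sigma_t|^2dt+2\int_0^1(Y_t-Y_{\lfloor t\rfloor_n})\cdot dY_t.$$
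The last term has $L^2$ norm $O(2^{-n/2})$, so it tends to zero almost surely. The drift is Lipschitz in time, and hence $q(X)<\infty$.

Next,
$$S^\Sigma_{n+1}(X)-S^\Sigma_n(X)=\sum_{J\in\mathcal D_n}\big(f(X_{J^+})-f(X_J)\big)\Delta_{J^+}X=\int_0^1Z^n_t\,dX_t,\tag{3.1}$$
where $Z^n$ is an adapted step process with $\int_0^1|Z^n|^2dt\lesssim2^{-n}q(X)^2$. The drift contributes $O(2^{-n/2}q(X))$.

Let $N^n$ be a coordinate of the martingale part of (3.1), and fix $k\in\mathbb N$. On $\{q\le k\}$ we have $\langle N^n\rangle_1\le v_n:=Lk^22^{-n}$ for a constant $L$. We use the exponential inequality for continuous local martingales started at zero [17, Chapter IV],
$$\mathbb P(|N_1|\ge\lambda,\ \langle N\rangle_1\le v)\le2e^{-\lambda^2/2v}.$$
It gives
$$\mathbb P\big(|N^n_1|\ge2\sqrt{v_n\log(n+3)},\ q\le k\big)\le2(n+3)^{-2}.$$
By Borel–Cantelli, $\Gamma^\Sigma<\infty$ almost surely. Thus $S_n^\Sigma(X)$ converges almost surely. The limit is the Itô integral, since the Riemann sums converge to it in probability.

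Finally, $\Pi_n(J)$ is the integral over $J$, against $dX$, of an adapted step process whose $L^p$ norm is $O(2^{-n/2})$ at each time. For $p\ge2$, the Burkholder–Davis–Gundy (BDG) inequality gives $\|\Pi_n(J)\|_{L^p}\lesssim2^{-n/2}|J|^{1/2}$, and also $\|\Delta_JX\|_{L^p}\lesssim|J|^{1/2}$. Bounding suprema by sums,
$$\mathbb EH_\alpha^p\lesssim\sum_n2^n2^{-(1/2-\alpha)pn},$$
which is finite for large $p$. $\square$

The function $H_\alpha$ does not involve $\Sigma$. It controls all sufficiently regular volatilities at once, by Young's dyadic argument [20].

**Lemma 4.** *Let $h\in C^{1,\gamma}_{\rm loc}$ and $0<a<\gamma/2$. Choose $\alpha<1/2$ with $\alpha(2+\gamma)-1\ge a$. If $\|x\|+H_\alpha(x)\le R$, then*
$$\sup_{\Sigma\in\Xi_\gamma}|S_{n+1}^\Sigma(x)-S_n^\Sigma(x)|\lesssim2^{-an},$$
*with a constant depending only on $R,h,c,\alpha,\gamma$.*

*Proof.* On the ball of radius $R$, the maps $f=f^\Sigma$ are bounded in $C^{1,\gamma}$ uniformly over $\Xi_\gamma$. For $m\le n$ set $Z_m=\sum_{J\in\mathcal D_m}Df(x_J)\Pi_n(J)$. Taylor's formula in the sum (3.1) gives
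$$S^\Sigma_{n+1}(x)-S^\Sigma_n(x)=Z_n+O\big(2^{n(1-\alpha(2+\gamma))}\big).$$
We have $|Z_0|\lesssim2^{-\alpha n}$ and, for $m<n$,
$$|Z_{m+1}-Z_m|=\Big|\sum_{J\in\mathcal D_m}\big(Df(x_{J^+})-Df(x_J)\big)\Pi_n(J^+)\Big|\lesssim2^{m(1/2-\alpha\gamma)}2^{-\alpha n}.$$
Since $\alpha\gamma<1/2$, summation yields $|Z_n|\lesssim2^{n(1/2-\alpha(1+\gamma))}\le2^{n(1-\alpha(2+\gamma))}$. $\square$

## 4. Main result

Define
$$\mathbb D^\Sigma=\{G+\Gamma^\Sigma<\infty\},\qquad \mathbb D=\{G<\infty\}\cap\bigcap_{\alpha<1/2}\{H_\alpha<\infty\},$$
and, for $0<\varepsilon\le1$,
$$n(\varepsilon)=\big\lfloor\log_2\big(\ell(\varepsilon)^{1/2}/\varepsilon\big)\big\rfloor.$$

**Theorem 5.** *Let $h$ be Lipschitz. There is a nondecreasing function $k\ge1$, depending only on $h$ and $c$, such that the following holds with $K^\Sigma=k(G+\Gamma^\Sigma)$, for all $\Sigma,\Sigma'\in\Xi$.*

*(i) For every $\mathbb P\in\mathcal P$, $\mathbb P(R_h\setminus\mathbb D^\Sigma)=0$. The map $\hat A^\Sigma$ is defined on $\mathbb D^\Sigma$, and it equals the MLE $\mathbb P^{A,\Sigma}$-almost surely on $R_h$.*

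*(ii) For all $x\in\mathbb D^\Sigma$ and $y\in\mathbb D^{\Sigma'}$,*
$$|\hat A^\Sigma(x)-\hat A^{\Sigma'}(y)|\le\big(K^\Sigma(x)+K^{\Sigma'}(y)\big)\,\omega\big(\|x-y\|+\|\Sigma-\Sigma'\|\big).$$

*(iii) Let $x\in\mathbb D^\Sigma$ and $0<\varepsilon\le1/K^\Sigma(x)$. For every continuous path $y$ with $\|x-y\|+\|\Sigma-\Sigma'\|\le\varepsilon$,*
$$|\hat A^{\Sigma'}_{n(\varepsilon)}(y)-\hat A^\Sigma(x)|\le K^\Sigma(x)\,\omega(\varepsilon).$$

*(iv) Suppose that $h\in C^{1,\gamma}_{\rm loc}$, and let $0<\beta<\gamma/(1+\gamma)$. Then $\mathbb P(R_h\setminus\mathbb D)=0$ for every $\mathbb P\in\mathcal P$, and $\hat A^\Sigma$ is defined on $\mathbb D$ for all $\Sigma\in\Xi_\gamma$ simultaneously. There is a single Borel function $K_\beta:\mathbb D\to[1,\infty)$ such that (ii) and (iii) hold for all $\Sigma,\Sigma'\in\Xi_\gamma$, with $\mathbb D^\Sigma$, $K^\Sigma$, $\omega(\varepsilon)$ and $n(\varepsilon)$ replaced by $\mathbb D$, $K_\beta$, $\varepsilon^\beta$ and $\lfloor2(1-\beta)\log_2(1/\varepsilon)\rfloor$.*

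To state the converse, fix $\Sigma\in\Xi$ and put $g_M=C^{-1}hM$ for $M\in\mathbb V$, so that $\langle M,S_T\rangle=\int g_M(X)\cdot dX$. Let $U$ be the open set of points at which the Jacobian of some $g_M$ is not symmetric. Let $\mathcal N$ be the set of paths that meet $U$.

**Theorem 6.** *Assume that $f^\Sigma\in C^2$ and that $\mathbb P=\mathbb P^{A,\Sigma}$ satisfies $\mathbb P(R_h)=1$.*

*(i) If $U=\emptyset$, the MLE has a version that is locally Lipschitz on $R_h$.*

*(ii) If $U\ne\emptyset$, then $\mathbb P(\mathcal N)>0$. For every Borel set $E\subset\mathbb D^\Sigma$ with $\mathbb P(E\cap\mathcal N)>0$,*
$$\limsup_{\varepsilon\downarrow0}\frac{\sup\{|\hat A^\Sigma(x)-\hat A^\Sigma(y)|:\ x,y\in E,\ \|x-y\|\le\varepsilon\}}{\omega(\varepsilon)}>0.$$

*(iii) For every such $E$ and every family of maps $F_\varepsilon:\Omega\to\mathbb V$,*
$$\limsup_{\varepsilon\downarrow0}\frac{\sup\{|F_\varepsilon(y)-\hat A^\Sigma(x)|:\ x\in E,\ y\in\Omega,\ \|x-y\|\le\varepsilon\}}{\omega(\varepsilon)}>0.$$

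Take for $E$ a sublevel set of the constant. Then Theorem 6 shows that, when $U\neq\emptyset$, no choice of version, null set or almost surely finite measurable constant allows a modulus $o(\omega)$ in Theorem 5(ii) or (iii).

**Example 7.** For the Ornstein–Uhlenbeck model $dX=AX\,dt+\Sigma\,dW$, with $A$ an arbitrary $d\times d$ matrix and $\Sigma$ constant, we have $g_M(z)=C^{-1}Mz$. If $d=1$, then $U=\emptyset$. If $d\ge2$, then $U=\mathbb R^d$, and no set of positive probability carries a modulus $o(\omega)$. The latter also holds in Example 1.

**Remark 8.** We compare Theorem 5 with the main theorem of [7]. The estimator is the same almost surely.

- The rough path distance is replaced by the uniform distance, and continuity by an exact modulus. The two paths may come from mutually singular laws and may be coupled in any way.
- Volatilities are compared in the uniform norm instead of the $C^2$ norm, and Lipschitz coefficients suffice for (i)–(iii).
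- As in [7], part (iv) provides one null set for a whole class of volatilities. Every $C^2$-bounded subset of the class used there lies in $\Xi_1$ for a suitable $c$. For $\gamma=1$ all exponents $\beta<1/2$ are reached, and Theorem 6 excludes $\beta\ge1/2$ when $U\ne\emptyset$. We do not claim optimality for $\gamma<1$.
- In (iii) the observed path needs no regularity and no lift. Only its values on a grid and an upper bound $\varepsilon$ on the perturbation are used.

The price is a constant that is not locally bounded, which Example 1 shows to be unavoidable. Theorem 5 makes no assertion about the rough integral along atypical rough paths, where the continuity statement of [7] retains its own content.

## 5. Proof of the main result

*Proof of Theorem 5.* (i) This follows from Lemma 3, Proposition 2 and (1.2).

(iii) Apply Proposition 2 with $r_n=2^{-n/2}\sqrt{\log(n+3)}$ and $R=\lceil G(x)+\Gamma^\Sigma(x)\rceil$. For $n=n(\varepsilon)$ we have $2^n\asymp\ell(\varepsilon)^{1/2}/\varepsilon$ and $\log(n+3)\lesssim\ell(\varepsilon)$. Therefore
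$$r_n\lesssim\omega(\varepsilon),\qquad\varepsilon2^{n/2}\le\omega(\varepsilon),\qquad\varepsilon^22^n\le\omega(\varepsilon)^2\lesssim\omega(\varepsilon).$$
The condition $\varepsilon+2^{-n/2}\le\eta_0$ holds once $\varepsilon$ is small in terms of $R$. This proves (iii) with some nondecreasing function $k_0\ge1$, and hence with any larger function. We may also assume that $|\hat A^\Sigma|\le k_0(G+\Gamma^\Sigma)$ on $\mathbb D^\Sigma$.

(ii) Let $\varepsilon=\|x-y\|+\|\Sigma-\Sigma'\|>0$, and let $k_*$ be the larger of the values of $k_0$ attached to $(x,\Sigma)$ and $(y,\Sigma')$. If $\varepsilon\le1/k_*$, then (iii) shows that $\hat A^{\Sigma'}_{n(\varepsilon)}(y)$ is within $k_*\omega(\varepsilon)$ of both $\hat A^\Sigma(x)$ and $\hat A^{\Sigma'}(y)$. If $\varepsilon>1/k_*$, then $\omega(\varepsilon)\ge k_*^{-1/2}$, and the difference is at most $2k_*\le2k_*^{3/2}\omega(\varepsilon)$. So $k=2k_0^{3/2}$ works.

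(iv) Since $H_\alpha$ increases with $\alpha$, Lemma 3 gives $\mathbb P(R_h\setminus\mathbb D)=0$. Put $a=\beta/(2(1-\beta))$, so that $0<a<\gamma/2$. By Lemma 4, (2.1) holds with $r_n=2^{-an}$ for all $\Sigma\in\Xi_\gamma$, with $R$ a nondecreasing function of $G(x)+H_\alpha(x)$. For $2^n\asymp\varepsilon^{-2(1-\beta)}$, the three terms in (2.2) are of orders $\varepsilon^\beta$, $\varepsilon^\beta$ and $\varepsilon^{2\beta}$. The arguments for (iii) and (ii) now apply unchanged. $\square$

## 6. Misspecification of the noise

### 6.1. Physical Brownian motion

Let $\Sigma=\mathrm{Id}$, and let $X^Z$ solve $dX^Z=h(X^Z)A\,dt+dZ$ from $x_0$, for a continuous path $Z$ with $Z_0=0$. Gronwall's lemma gives $\|X^Z-X\|\lesssim\|Z-W\|$. Theorem 5(iii) therefore covers every noise that is uniformly close to $W$, whatever its area and whether or not it has a lift.

For physical Brownian motion of mass $m$ in a magnetic field [9], the driving noise is $Z=W-P$, where
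$$dP=-m^{-1}\mathsf MP\,dt+dW,\qquad P_0=0,$$
and $\mathsf M$ has positive definite symmetric part. From
$$P_t=e^{-\mathsf Mt/m}W_t+\int_0^tm^{-1}\mathsf Me^{-\mathsf M(t-s)/m}(W_t-W_s)\,ds$$
we get $\|P\|=o(m^\alpha)$ almost surely, for each $\alpha\in(0,1/2)$. Hence, almost surely on $\{X\in R_h\}$,
$$|\hat A^{\rm Id}_{n(m^\alpha)}(X^Z)-\hat A^{\rm Id}(X)|=O(\omega(m^\alpha))\qquad(m\to0).$$
In [7] this model is handled by subtracting an area correction that depends on $\mathsf M$. Subsampling is known to avoid the correction [16], and Theorem 5 supplies a pathwise rate.

### 6.2. Long observation windows

As $T\to\infty$, stability can be had at no asymptotic cost. We freeze only the factor $f=f^\Sigma$ on the grid, as in martingale estimating equations [3] and filtered-data estimators [1].

Given $\varepsilon_T>0$, put $\eta_T=\varepsilon_T\sqrt T$, $N=\lceil T/\eta_T\rceil$, $\delta=T/N$ and $t_k=k\delta$. Let $\underline t$ be the last grid point before $t$, and define
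$$\tilde S(y)=\sum_{k<N}f(y_{t_k})(y_{t_{k+1}}-y_{t_k}),\qquad \tilde I(y)=\int_0^Tf(y_{\underline t})h(y_t)\,dt,\qquad\tilde A_T=\tilde I^{-1}\tilde S.$$

**Proposition 9.** *Assume that $f$ is globally Lipschitz, that $\sup_t\mathbb E|X_t|^2<\infty$, and that $I_T/T$ converges in probability to a deterministic invertible matrix $I_\infty$. Let $Y=Y^T$ be any random continuous paths with $\sup_{t\le T}|Y_t-X_t|\le\varepsilon_T$. If $\eta_T\to0$, then*
$$\sqrt T\,|\tilde A_T(Y)-\hat A_T|=O_{\mathbb P}(\eta_T^{1/2}).$$
*In particular, $\sqrt T(\tilde A_T(Y)-A)$ has the same limit law $N(0,I_\infty^{-1})$ as the MLE.*

*Proof.* Drop the index $T$ from $\varepsilon$ and $\eta$, and note that $\delta\sim\eta$ and $\mathbb E|X_t-X_{\underline t}|^2\lesssim\delta$. Let $Z=\int_0^T(f\Sigma)(X)\,dW$, which is $O_{\mathbb P}(\sqrt T)$, and let $\tilde Z(y)=\tilde S(y)-\tilde I(y)A$. Then
$$\hat A_T-A=I_T^{-1}Z,\qquad \tilde A_T(Y)-A=\tilde I(Y)^{-1}\tilde Z(Y).$$
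Since $\tilde Z(X)=\int_0^Tf(X_{\underline t})\Sigma(X_t)\,dW_t$, Itô's isometry gives $\tilde Z(X)-Z=O_{\mathbb P}(\sqrt{T\eta})$. The decomposition (2.3) gives
$$\tilde S(Y)-\tilde S(X)=O_{\mathbb P}\big(\varepsilon+\varepsilon T\delta^{-1/2}+\varepsilon^2T/\delta\big)=O_{\mathbb P}(\sqrt{T\eta}).$$
As $f$ and $h$ are Lipschitz,
$$\tilde I(Y)-\tilde I(X)=O_{\mathbb P}(\varepsilon T)=O_{\mathbb P}(\eta\sqrt T),\qquad\tilde I(X)-I_T=O_{\mathbb P}(T\sqrt\eta).$$
So $\tilde I(Y)/T\to I_\infty$ in probability, and
$$\tilde A_T(Y)-\hat A_T=\tilde I(Y)^{-1}\big[\tilde Z(Y)-Z-(\tilde I(Y)-I_T)I_T^{-1}Z\big]=O_{\mathbb P}(\sqrt{\eta/T}).$$
The limit law follows from the martingale central limit theorem, because $\langle Z\rangle=I_T$. $\square$

The scale $T^{-1/2}$ cannot be enlarged. If $dX=(a-bX)\,dt+dW$ with $b>0$, then $Y_t=X_t+\varepsilon(1-e^{-bt})$ solves the same equation with $a+b\varepsilon$ in place of $a$. Thus $Y$ is both an exact sample for one parameter and an $\varepsilon$-perturbed sample for the other. No estimate is closer than $b\varepsilon/2$ to both.

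## 7. Failure of any better modulus

We now prove Theorem 6. For (ii), we reflect a single Gaussian coordinate of the noise at time scale $\delta$. If this coordinate has size $\lambda$, the path moves by about $\lambda\delta$ and the stochastic integral by about $\lambda\sqrt\delta$. The reflection preserves the law, and the iterated logarithm comes from waiting for a scale at which $\lambda$ is large.

That grid values leave an area uncertainty of order $\sqrt\delta$ is the observation of Clark and Cameron [5]. Here we must realize this uncertainty by a displacement of order $\delta$, much smaller than the Brownian fluctuation on a cell.

### 7.1. An additive part of the noise

We split off a constant part of the diffusion matrix, a device familiar from coupling arguments [15]. Let $\kappa^2=1/(2c)$ and $\sigma=(C-\kappa^2\mathrm{Id})^{1/2}$. Since $C-\kappa^2\mathrm{Id}\ge\kappa^2\mathrm{Id}$, the map $\sigma$ is bounded and Lipschitz. Let $B,W$ be independent $d$-dimensional Brownian motions, and let $X=\mathcal X(B,W)$ be the strong solution of
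$$X_t=x_0+\kappa B_t+\int_0^t\sigma(X_s)\,dW_s.$$
Its law is $\mathbb P^{0,\Sigma}$, by uniqueness for the martingale problem.

If a Borel map $\Phi$ preserves Wiener measure, then $X^\Phi=\mathcal X(\Phi B,W)$ has the same law as $X$. Both processes are adapted to $\mathcal H_t=\sigma(B;\,W_s,s\le t)$, and $W$ is a Brownian motion in this filtration. Itô integrals of continuous integrands are limits in probability of Riemann sums, so they are unaffected by this change of filtration. Doob's inequality and Gronwall's lemma, conditionally on $B$, give
$$\mathbb E\big[\|X^\Phi-X\|^2\,\big|\,B\big]\lesssim\|\Phi B-B\|^2,\tag{7.1}$$
with a constant independent of $\Phi$.

### 7.2. Reflections

Let $d\ge2$, and fix a dyadic interval $Q$. Below, $n\ge2$ is so large that $\delta=2^{-n}\le|Q|$.

Define $\theta$ on $[0,1]$ by $\theta(0)=0$, with $\dot\theta=-1$ on $(1/4,3/4)$ and $\dot\theta=1$ elsewhere. Then
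$$\theta(1/2)=\theta(1)=0,\qquad\int_0^1\theta\,dt=0,\qquad\|\theta\|=1/4.$$
For $J=[s,s+\delta]\in\mathcal D_n$, let $\theta_J(t)=\delta\theta((t-s)/\delta)$ on $J$ and $\theta_J=0$ elsewhere. Put
$$\zeta_{J,j}=\int\theta_J\,dB^j,\qquad\chi_J=\operatorname{sign}\zeta_{J,2},\qquad\varphi_n=|Q|^{-1/2}\sum_{J\in\mathcal D_n,\,J\subset Q}\chi_J\theta_J,\qquad\xi_n=\int\dot\varphi_n\,dB^1,$$
with $\operatorname{sign}0=1$. These quantities are defined for every continuous path, using integration by parts for $\zeta_{J,j}$. Define
$$\Theta_nB=B-2\xi_n\varphi_ne_1.$$
This map fixes the values of $B$ on the grid of level $n$, and
$$\|\Theta_nB-B\|=\tfrac12|Q|^{-1/2}|\xi_n|2^{-n}.\tag{7.2}$$

The function $\dot\varphi_n$ is constant on intervals of $\mathcal D_{n+2}$ and has mean zero on intervals of $\mathcal D_{n+1}$. So the $\dot\varphi_n$ are orthonormal in $L^2[0,1]$, and they depend only on $B^2$. Conditionally on $B^2,\dots,B^d$, the $\xi_n$ are therefore independent standard Gaussians, and $\Theta_n$ is an orthogonal reflection of $B^1$. Hence $\Theta_n$ preserves Wiener measure, changes the sign of $\xi_n$, and fixes $\xi_{n'}$ for $n'\neq n$.

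**Lemma 10.** *Let $g\in C^2(\mathbb R^d,\mathbb R^d)$ have compact support. Put $F=\partial_1g_2-\partial_2g_1$, $\lambda_n=-2|Q|^{-1/2}\xi_n$ and $c_\theta=\mathbb E|\int_0^1\theta\,dB^2|>0$. With $X^n=X^{\Theta_n}$,*
$$\int_0^1g(X^n)\cdot dX^n-\int_0^1g(X)\cdot dX=\kappa^2c_\theta\lambda_n2^{-n/2}\int_QF(X_t)\,dt+\mathcal E_n,\qquad\mathbb E|\mathcal E_n|\lesssim2^{-n}.$$

*Proof.* A tilde marks objects built from $(\Theta_nB,W)$, and $O(\delta)$ refers to the $L^1$ norm. By (7.1) and (7.2),
$$\mathbb E\|\tilde X-X\|^2\lesssim\delta^2.\tag{7.3}$$
Write
$$\int g(X)\cdot dX=\kappa\int g(X)\cdot dB+\int(\sigma^\top g)(X)\cdot dW.$$
By (7.3) and Itô's isometry in $(\mathcal H_t)$, the $dW$ integral changes by $O(\delta)$ on passing to $\tilde X$.

For $J=[s,s+\delta]$ put
$$\mathbb B_J^{ij}=\int_J(B_t^i-B_s^i)\,dB_t^j,\qquad\mathbb W_J^{ij}=\int_J(W_t^i-W_s^i)\,dB_t^j,\qquad w_{ij}=\sum_l\partial_lg_j\,\sigma_{li}.$$
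For $t\in J$, Taylor's formula and the Lipschitz property of $\sigma$ show that
$$g(X_t)-g(X_s)-Dg(X_s)\big(\kappa(B_t-B_s)+\sigma(X_s)(W_t-W_s)\big)$$
has $L^2$ norm $O(\delta)$. Itô's isometry in the natural filtration of $(B,W)$ therefore gives
$$\int g(X)\cdot dB=\sum_{J\in\mathcal D_n}\Big[g(X_J)\cdot\Delta_JB+\sum_{i,j}\big(\kappa\,\partial_ig_j(X_J)\mathbb B_J^{ij}+w_{ij}(X_J)\mathbb W_J^{ij}\big)\Big]+O(\delta).\tag{7.4}$$
The same holds with tildes, by equality in law. We compare the two expansions in four steps.

*Step 1: first-order terms.* Since $\Delta_J\tilde B=\Delta_JB$, their difference is
$$\sum_J\big(g(\tilde X_J)-g(X_J)\big)\cdot\Delta_JB.$$
For a grid point $s$, let $\mathcal G_s$ be generated by $W$, by the bridges of $B$ over all intervals of $\mathcal D_n$, and by the grid values of $B$ up to time $s$. Because $\int\theta_J\,dt=\int\dot\theta_J\,dt=0$, the signs $\chi_J$ and the variable $\xi_n$ are functions of the bridges. So $B$ and $\tilde B$ on $[0,s]$ are $\mathcal G_s$-measurable, and hence so are $X_s$ and $\tilde X_s$. The increment $B_{s+\delta}-B_s$ is independent of $\mathcal G_s$. The summands are thus orthogonal, and by (7.3) the sum is $O(\delta)$.

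*Step 2: coefficients of the second-order terms.* The maps $\partial_ig_j$ and $w_{ij}$ are Lipschitz, and $\tilde{\mathbb B}_J,\tilde{\mathbb W}_J$ have $L^2$ norm $O(\delta)$. By (7.3) and Cauchy–Schwarz, replacing $\tilde X_J$ by $X_J$ in these coefficients costs $\delta^{-1}O(\delta^2)=O(\delta)$.

It remains to compare the iterated integrals. They agree unless $J\subset Q$. On such an interval $\tilde B-B=\lambda_n\chi_J\theta_Je_1$, which is piecewise linear and vanishes at both ends. Expanding Riemann sums and integrating by parts gives
$$\tilde{\mathbb W}_J^{ij}-\mathbb W_J^{ij}=-\mathbf 1_{j=1}\lambda_n\chi_J\int\theta_J\,dW^i,\qquad\tilde{\mathbb B}_J^{ij}-\mathbb B_J^{ij}=\lambda_n\chi_J\big(\mathbf 1_{i=1}\zeta_{J,j}-\mathbf 1_{j=1}\zeta_{J,i}\big).$$

*Step 3: mixed terms.* Their difference is the $\mathcal H_0$-measurable variable $\lambda_n$ times an integral against $W$. The integrand is $(\mathcal H_t)$-adapted and bounded by a multiple of $\delta$. So this difference is $O(\delta)$.

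*Step 4: area terms.* With $F_j=\partial_1g_j-\partial_jg_1$, their difference is
$$\kappa\lambda_n\sum_{J\subset Q}\sum_jF_j(X_J)\chi_J\zeta_{J,j}.$$
The vector $(\chi_J\zeta_{J,j})_j$ is independent of the past of $(B,W)$ at the left endpoint of $J$. It has mean $c_\theta\delta^{3/2}e_2$ and $L^2$ norm $O(\delta^{3/2})$. By orthogonality of the centred terms, the double sum equals
$$c_\theta\delta^{3/2}\sum_{J\subset Q}F(X_J)$$
up to an error $O(\delta)$ in $L^2$. As $F$ is Lipschitz, this in turn equals $c_\theta\sqrt\delta\int_QF(X_t)\,dt$, up to an error of the same order. Multiplying by $\kappa\lambda_n$, which is bounded in $L^2$, and by the factor $\kappa$ in front of (7.4) gives the claim. $\square$

### 7.3. Proof of Theorem 6

(i) If $U=\emptyset$, then $g_M=\nabla\Psi_M$ with $\Psi_M\in C^3$. Itô's formula gives the classical representation
$$\langle M,S_T\rangle=\Psi_M(X_1)-\Psi_M(X_0)-\tfrac12\int_0^1\operatorname{Tr}(C\,D^2\Psi_M)(X_t)\,dt.$$
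The right side is Lipschitz on bounded subsets of $\Omega$, and $(I^\Sigma)^{-1}$ is locally Lipschitz on $R_h$.

(ii) By the support theorem [19], a uniformly elliptic diffusion with our coefficients visits any nonempty open set before time $1$ with positive probability. So $\mathbb P(\mathcal N)>0$. By equivalence of the laws we may take $A=0$ and realize $X$ as in Section 7.1.

*Reduction.* Along a path in $\mathcal N$, some function $\partial_i(g_M)_j-\partial_j(g_M)_i$, with $M$ in a fixed orthonormal basis of $\mathbb V$, has nonzero integral over some dyadic interval. There are countably many choices. After shrinking $E$ and relabelling coordinates, we may therefore assume that $p=\mathbb P(E)>0$ and that, for fixed $M$, $Q$, $R$ and $a_0>0$,
$$G(x)+\Gamma^\Sigma(x)\le R,\qquad\Big|\int_QF(x_t)\,dt\Big|\ge a_0\qquad\text{for all }x\in E.$$
Here $F=\partial_1g_2-\partial_2g_1$, and $g$ is a compactly supported $C^2$ field equal to $g_M$ on the ball of radius $R+1$. By convergence of Riemann sums, $\int g(X)\cdot dX=\langle M,S^\Sigma(X)\rangle$ almost surely on $\{X\in E\}$. The same holds for each $X^n$.

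*Choice of scale.* For large $m$, set
$$\tau_m=\inf\{n\ge m:\ |\xi_n|\ge\sqrt{\log n}\},\qquad\Phi_m=\Theta_{\tau_m}.$$
The $\xi_n$ are independent, and $\mathbb P(|\xi_n|\ge\sqrt{\log n})\asymp(n\log n)^{-1/2}$ is not summable. So $\tau_m<\infty$ almost surely; on the exceptional set let $\Phi_m$ be the identity. The event $\{\tau_m=n\}$ is invariant under $\Theta_n$. Summing over $n$ shows that $\Phi_m$ preserves Wiener measure.

The map $\Phi_m$ also fixes the values of $B$ on the grid of level $m$. Choose events $E_m$, depending only on these values and on $W$, such that $\mathbb P(E_m\triangle\{X\in E\})\to0$. Since $E_m$ is invariant under $\Phi_m$,
$$\mathbb P\big(\{X\in E\}\triangle\{X^{\Phi_m}\in E\}\big)\le2\,\mathbb P\big(E_m\triangle\{X\in E\}\big)\to0.$$
Consequently,
$$\mathbb P(X\in E,\ X^{\Phi_m}\in E)\to p.\tag{7.5}$$

By (7.1) and Chebyshev's inequality, there is $\Lambda$, independent of $m$, with
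$$\mathbb P\big(\|X^{\Phi_m}-X\|\le\Lambda\|\Phi_mB-B\|\big)\ge1-p/2.\tag{7.6}$$
By the Gaussian tail bound, Lemma 10 and Markov's inequality,
$$\mathbb P\big(|\xi_n|\le2\sqrt{\log n}\ \text{ and }\ |\mathcal E_n|\le2^{-n/2}\ \text{ for all }n\ge m\big)\to1.\tag{7.7}$$

*Conclusion.* For large $m$, the events in (7.5)–(7.7) occur together with positive probability. Choose such an outcome, outside the null sets above, and put $n=\tau_m$, $x=X$ and $y=X^{\Phi_m}=X^n$. Then $x,y\in E$ and $n\ge m$. By (7.2),
$$\|x-y\|\le\varepsilon_n:=\Lambda|Q|^{-1/2}2^{-n}\sqrt{\log n}.$$
By Lemma 10,
$$|S^\Sigma(x)-S^\Sigma(y)|\ge\big(2\kappa^2c_\theta a_0|Q|^{-1/2}\sqrt{\log n}-1\big)2^{-n/2}.$$
Since $\ell(\varepsilon_n)\sim\log n$, we have $\omega(\varepsilon_n)\asymp2^{-n/2}\sqrt{\log n}$. Thus $|S^\Sigma(x)-S^\Sigma(y)|\gtrsim\omega(\varepsilon_n)$, with a constant independent of $m$.

On $E$ we have $S^\Sigma=I^\Sigma\hat A^\Sigma$, where $\hat A^\Sigma$ is bounded and $I^\Sigma$ is bounded and Lipschitz. Hence
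$$|S^\Sigma(x)-S^\Sigma(y)|\lesssim|\hat A^\Sigma(x)-\hat A^\Sigma(y)|+\varepsilon_n.$$
As $\varepsilon_n=o(\omega(\varepsilon_n))$, letting $m\to\infty$ proves (ii).

(iii) For $x,y\in E$ with $\|x-y\|\le\varepsilon$,
$$|\hat A^\Sigma(x)-\hat A^\Sigma(y)|\le|F_\varepsilon(y)-\hat A^\Sigma(x)|+|F_\varepsilon(y)-\hat A^\Sigma(y)|.$$
So the supremum in (iii) is at least half the supremum in (ii). $\square$
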